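\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbf g}
\newcommand{\dt}{\partial_\tau}
\newcommand{\Sm}{\Sigma_{\max}}
\newcommand{\Err}{\mathcal R}
\newcommand{\En}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable bounce formation]{Stable Bounce Formation without Symmetry for the Einstein--Cuscuton--Scalar Field System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
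We study the generally covariant cuscuton theory whose Friedmann equation is that of loop quantum cosmology, with critical density $\rho_c$. The matter is a scalar field, either massless or with an exponential potential. We prove that every quiescent Big Crunch of general relativity is replaced in this theory by a smooth bounce, with curvature $O(\rho_c)$. The result holds on an open set of initial data that is \emph{independent of $\rho_c$}. No symmetry, analyticity or closeness to a homogeneous solution is assumed. The bounce is ultralocal: at each point of space the Kasner exponents change by the rule $p_i\mapsto\frac23-p_i$, up to errors that vanish as $\rho_c\to\infty$. Under an explicit open condition on the Crunch, the solution then enters power-law inflation and is future causally geodesically complete. On $\mathbb T^3$ we obtain a fixed open set of data whose developments are all singular in general relativity, and all complete in both time directions for every large $\rho_c$.
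\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many proposed corrections to Einstein's equations turn the singularity of a spatially homogeneous universe into a \emph{bounce}, a smooth passage from contraction to expansion. The best known example is the effective Friedmann equation of loop quantum cosmology \cite{APS}. In terms of the mean curvature $\theta$ and the density $\varrho$, it reads
\begin{equation}\label{E:LQC}
\tfrac13\theta^2=\varrho\,(1-\varrho/\rho_c).
\end{equation}
A central problem for such proposals is whether the bounce survives anisotropy and inhomogeneity; see the review \cite{BP}. Continuous dependence on the data does not answer this question. It provides a neighborhood of a homogeneous solution, but that neighborhood may shrink to a point as the critical density $\rho_c$ tends to infinity, which is the regime of interest.

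We solve this problem, for quiescent singularities, in the cuscuton theory that realizes \eqref{E:LQC}. Here is a summary. The precise statements are Theorem~\ref{T:MAIN} and Corollary~\ref{C:TWOSIDED}.

\begin{theorem}[\textbf{Stable bounce formation} (Rough version)]\label{T:ROUGH}
Take constant mean curvature (CMC) data on a closed oriented $3$-manifold whose Einstein-scalar field development ends in a quiescent Crunch, with Kasner exponents $p_i(x)>0$. These data have a neighborhood, independent of $\rho_c$, on which the following holds for all large $\rho_c$.
\begin{enumerate}
\item The solution of the cuscuton theory passes smoothly through a bounce, and its curvature is $O(\rho_c)$.
\item Along each normal curve of the CMC foliation, the bounce agrees with a homogeneous one up to errors $O(\rho_c^{-c})$, where $c>0$. In particular, the outgoing Kasner exponents are asymptotically $\frac23$ minus the incoming ones.
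\item If the Crunch satisfies condition \eqref{E:CONDITION} below, then the solution is future causally geodesically complete and is asymptotic to power-law inflation.
\end{enumerate}
On $\mathbb T^3$ there are such neighborhoods for which the solutions are also past causally geodesically complete.
\end{theorem}

\subsection{The Einstein--cuscuton--scalar field equations}
The matter field $\phi$ takes values in $\mathbb R^d$, $d\ge1$, and has potential
\[
V(\phi)=V_0e^{\lambda\cdot\phi},\qquad V_0\ge0,\qquad 0<|\lambda|^2<2.
\]
A \emph{cuscuton} \cite{ACG} is a function $\chi$ with timelike gradient and Lagrangian $-|d\chi|-W(\chi)$, where $|d\chi|^2=-\gf^{-1}(d\chi,d\chi)$. We let $\chi$ increase to the future and write $e_0$ for the future unit normal of its level sets. The field equations are
\begin{subequations}\label{E:FIELD}
\begin{align}
\mathbf{Ric}-\tfrac12\mathbf R\gf&=d\phi\cdot d\phi-\big(\tfrac12\gf^{-1}(d\phi,d\phi)+V+W\big)\gf-|d\chi|\,(\gf+e_0^\flat\otimes e_0^\flat),\label{E:EINSTEIN}\\
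\Box_{\gf}\phi&=V\lambda,\qquad\qquad \dv_{\gf}e_0=W'(\chi).\label{E:MATTER}
\end{align}
\end{subequations}
By the last equation, the level sets of $\chi$ have constant mean curvature $\theta=W'(\chi)$. With $\omega_c:=\sqrt{3\rho_c}$, we define $W$ parametrically by
\begin{equation}\label{E:W}
\chi(s)=\tfrac43\omega_c\int_0^s\sech^3s'\,ds',\qquad W(\chi(s))=-\rho_c\sech^4s,\qquad s\in\mathbb R.
\end{equation}
Then $\theta=\omega_c\sech s\tanh s$, and $\varrho:=\frac13\theta^2-W=\rho_c\sech^2s$ satisfies \eqref{E:LQC}. A cuscuton representation of \eqref{E:LQC} was given by Afshordi and Giesel \cite{AG}, and we claim no novelty for the model. By ``$\rho_c=\infty$'' we mean general relativity, that is, \eqref{E:FIELD} with $\chi$ and $W$ removed and $\varrho:=\frac13\theta^2$.

\subsection{Paper outline}
\begin{itemize}
\item Sects.~\ref{S:NOTATION} and \ref{S:EQUATIONS} fix the notation and give a rescaled form of the equations.
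\item Sect.~\ref{S:ENERGY} contains the energy estimates, and Sect.~\ref{S:LOCAL} the local theory.
\item Sect.~\ref{S:MONO} contains the pointwise identity that controls spatial derivatives after the bounce.
\item Sect.~\ref{S:UNIFORM} proves the estimates that are uniform in $\rho_c$.
\item Sect.~\ref{S:MAIN} proves the main theorem, and Sect.~\ref{S:EXAMPLES} gives examples.
\end{itemize}

\subsection{The initial value problem}
Let $M$ be a closed, connected, oriented $3$-manifold. A \emph{datum} $(g,\sigma,\phi,\psi,\varrho)$ consists of a smooth Riemannian metric $g$, a smooth symmetric trace-free tensor $\sigma$, smooth maps $\phi,\psi:M\to\mathbb R^d$, and a constant $\varrho>0$, such that
\begin{equation}\label{E:DATA}
\begin{gathered}
2\varrho=|\sigma|_g^2+|\psi|^2+|d\phi|_g^2+2V-R_g,\qquad \dv_g\sigma=\psi\cdot d\phi,\\
|\sigma|_g^2+|\psi|^2-V+\varrho>0.
\end{gathered}
\end{equation}
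The two equations are the constraints. The inequality makes the lapse equation solvable. Given $\rho_c\in[\varrho,\infty]$, we prescribe $e_0\phi=\psi$ and the second fundamental form $\sigma+\frac13\theta g$, where $\theta\le0$ solves \eqref{E:LQC}. Since $\rho_c$ does not occur in \eqref{E:DATA}, the same datum can be evolved for different values of $\rho_c$, including $\rho_c=\infty$.

\subsection{The homogeneous bounces and the condition for completeness}
For $V_0=0$, equations \eqref{E:FIELD} have the explicit solutions
\begin{equation}\label{E:BIANCHI}
\gf=-\omega_c^{-2}\cosh^2\!s\,ds^2+(\cosh s)^{2/3}g_b(e^{2s\Sigma}\cdot,\cdot),\qquad\phi=\phi_b+sP.
\end{equation}
Here $g_b$ is flat, $\Sigma$ is constant, symmetric and trace-free, and $|\Sigma|^2+|P|^2=\frac23$. Proper time is $t=\omega_c^{-1}\sinh s$. With $t_*=(2\omega_c)^{-1}$, we find as $s\to\pm\infty$ that
\[
g\sim2^{-2/3}g_b\big(|t/t_*|^{2(\frac13\pm\Sigma)}\cdot,\cdot\big),\qquad\phi=\phi_b\pm P\log|t/t_*|+o(1).
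\]
So the incoming Kasner exponents $p_i$ are the eigenvalues of $\frac13-\Sigma$, and the outgoing ones are $\frac23-p_i$. Part (2) of Theorem~\ref{T:ROUGH} says that \eqref{E:BIANCHI}, with $g_b,\phi_b,\Sigma,P$ depending on $x$, describes the inhomogeneous solutions.

A quiescent Crunch determines functions $\Sigma(x)$ and $P(x)$ in the same way. The condition for completeness is that $V_0>0$ and, at every $x\in M$,
\begin{equation}\label{E:CONDITION}
\lambda\cdot P>2-6\min_ip_i,\qquad(\Sigma,P)\ne\big(0,\sqrt{2/3}\,\lambda/|\lambda|\big).
\end{equation}
The inequality says that the field climbs its potential fast enough for inflation to begin before the spatial derivatives become important again. It permits large anisotropy. For example, if $P$ points in the direction of $\lambda$, then any anisotropic triple with $\min p_i>\frac16$ is allowed once $|\lambda|^2$ is close enough to $2$. At the single excluded value of $(\Sigma,P)$, the kinetic energy of the homogeneous solution later passes through zero, and $\chi$ has a critical point.

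\subsection{The main steps of the proof}
We use a time $\tau$ for which the bounce occurs at $\tau=T\approx\frac12\log\rho_c$.
\begin{enumerate}
\item \textbf{(Rescaling)} We normalize the unknowns by $\omega=\sqrt{3\varrho}$, which does not vanish at the bounce. Then $\rho_c$ enters the equations only through $h=\theta/\omega=\tanh(\tau-T)$. General relativity corresponds to $h=\pm1$.
\item \textbf{(Local theory)} The evolution equations are affine in $h$, and the constraints do not involve $h$. We can therefore construct solutions by switching rapidly between the contracting and the expanding Einstein flow.
\item \textbf{(Approximate monotonicity)} The normalized spatial derivatives decay before the bounce and grow after it. Their ratio to $(V/\omega^2)^{1/3}$, however, decays at a uniform rate through contraction, bounce and inflation. The rate is governed by a concave function of $(\Sigma,P)$, and $(\Sigma,P)$ moves approximately along a straight segment.
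\item \textbf{(High derivatives)} Inflation begins at values of $\tau$ that can differ from point to point by a multiple of $\log\rho_c$, so the solution need not stay near any homogeneous one. We show that its first derivatives nevertheless grow only at a small exponential rate. Energies weighted by this rate grow with an exponent independent of their order, and interpolation closes the argument.
\end{enumerate}

\subsection{Previous work on singularities and bounces}
Stable formation of quiescent singularities without symmetry was first proved by Rodnianski and Speck \cite{RS1,RS2}, near the isotropic solution. Fournodavlos, Rodnianski and Speck \cite{FRS} treated all subcritical Kasner solutions. Oude Groeniger, Petersen and Ringstr\"om \cite{OPR} allowed potentials and exponents with large spatial variation; see also \cite{FGR}.

We use several techniques from these works. From \cite{RS1} we take the use of the momentum constraint to obtain energy estimates with zero shift, and the pairing of growing high-order energies with low-order transport estimates that lose derivatives. From \cite{FRS} we take the Fermi-propagated frame, the use of its structure coefficients, and the interpolation against energies whose growth exponent does not depend on their order. The last device originates in \cite{RS3}. The local theory of CMC gauges in general relativity is developed in \cite{R2}. The future stability of power-law inflation in general relativity is due to Ringstr\"om \cite{R1}; for the homogeneous case see \cite{KM}.

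The cuscuton bounce was introduced in \cite{BKRG}. Its stability has been studied at the linear level \cite{BKRG,QY} and, through the cubic action, in \cite{DGQ}. Homogeneous anisotropic solutions appear in \cite{SYTQ}. The structure of the Cauchy problem, including the CMC foliation and the lapse equation, is discussed in \cite{BCCGS,GG}. In other models there are numerical studies of bounces with one inhomogeneous direction \cite{BMP,XGPS}, and of homogeneous bounces followed by inflation \cite{AS,GS}.

The rule $p_i\mapsto\frac23-p_i$ was found for homogeneous solutions by Wilson-Ewing \cite{WE}; see also \cite{dCWE}. Le Floch, LeFloch and Veneziano \cite{LLV} classified the possible laws for inhomogeneous bounces under the postulate that the underlying dynamics is \emph{ultralocal}, meaning that spatial points decouple. Theorem~\ref{T:ROUGH} proves this postulate for \eqref{E:FIELD}. We know of no earlier theorem that carries an open set of data without symmetry through a bounce uniformly in the bounce scale.

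\subsection{Comments on the scope of the results}
Our results concern the classical system \eqref{E:FIELD}. We make no claim about loop quantum gravity, or about other theories that share the Friedmann equation \eqref{E:LQC}. We do not treat oscillatory singularities. When \eqref{E:CONDITION} fails or $V_0=0$, we follow the expanding solution only until its density has fallen to about $\rho_c^{1-c}$, and we do not assert completeness.

\section{Notation and conventions}\label{S:NOTATION}
Since $M$ is parallelizable, we may fix a global frame $Z_1,Z_2,Z_3$. Integrals are taken with respect to the volume form that equals $1$ on this frame. For a word $\alpha$ in the letters $1,2,3$, we write $Z^\alpha$ for the corresponding product. The norms of $C^j$ and $H^m$ are defined with these operators.

Tensors are identified with their arrays of components in the moving frame $E_I=E_I^aZ_a$ introduced below, and $E$ denotes the matrix $(E_I^a)$. Vector fields act on arrays componentwise. Repeated indices are summed, and $[\,\cdot\,]^{STF}$ is the symmetric trace-free part. Arrays carry the Euclidean norm, except that $|\Gamma|^2:=\frac12\Gamma_{IJK}\Gamma_{IJK}$. The largest eigenvalue of $\Sigma$ is $\Sm$. Differential inequalities for Lipschitz functions of $\tau$ are meant almost everywhere.

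\section{The equations in a rescaled CMC frame}\label{S:EQUATIONS}
We write $\gf=-n^2d\tau^2+g$ and $k=(2n)^{-1}\dt g=\sigma+\frac13\theta g$. If $\rho_c<\infty$, we choose $\tau$ so that $s=\tau-T$ in \eqref{E:W}, and we set
\begin{equation}\label{E:HOMEGA}
h=\tanh(\tau-T),\qquad\omega=\omega_c\sech(\tau-T).
\end{equation}
In general relativity we take $h\equiv\pm1$, let $\omega$ be a positive multiple of $e^{-h\tau}$, and impose $\theta=h\omega$ as a gauge condition. We regard $h\equiv-1$ as the case $T=\infty$. In all cases $\omega'=-h\omega$, $\theta=h\omega$ and $\varrho=\frac13\omega^2$.

\begin{definition}[\textbf{Rescaled variables}]
Let $G=\omega^2g$, and let $E_I$ be a $G$-orthonormal frame. The symbols $\nabla$, $\Delta$, $\dv$, $Ric$ and $R$ refer to $G$. We set
\begin{gather*}
N=\omega n,\quad\Sigma_{IJ}=\omega\,\sigma(E_I,E_J),\quad P=\omega^{-1}\psi,\quad U=\omega^{-2}V(\phi),\quad Q_I=E_I\phi,\quad A_I=E_IN,\\
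\Gamma_{IJK}=G(\nabla_{E_I}E_J,E_K),\qquad c_{IJK}=G([E_I,E_J],E_K),\\
B_{IJ}=N\Sigma_{IJ}+h\big(\tfrac13N-1\big)\delta_{IJ},\qquad q=|\Sigma|^2+|P|^2-U+\tfrac13.
\end{gather*}
We group the variables as $X=(\Sigma,P)$ and $S=(E,\Gamma,Q)$.
\end{definition}

By the Koszul formula, $|c|$ and $|\Gamma|$ are comparable. The inequality in \eqref{E:DATA} says that $q>0$. The initial frame is obtained from the $Z_a$ by the Gram--Schmidt process.

\begin{proposition}[\textbf{The rescaled equations}]\label{P:EQUATIONS}
When the frame $\omega E_I$ is Fermi propagated, the field equations in the above gauge are equivalent to the following system. The \textbf{evolution equations} are
\begin{subequations}\label{E:SYSTEM}
\begin{align}
\dt E_I&=-B_{IJ}E_J,\qquad\dt\phi=NP,\qquad\omega'=-h\omega,\label{E:E}\\
\dt\Sigma_{IJ}&=h(1-N)\Sigma_{IJ}+\big[\nabla_I\nabla_JN-NRic_{IJ}+NQ_I\cdot Q_J\big]^{STF},\label{E:SIGMA}\\
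\dt P&=h(1-N)P+\dv(NQ)-NU\lambda.\label{E:P}
\end{align}
The \textbf{constraints} and the \textbf{lapse equation} are
\begin{gather}
\tfrac23=|X|^2+|Q|^2+2U-R,\qquad\nabla_I\Sigma_{IJ}=P\cdot Q_J,\label{E:CONSTRAINTS}\\
-\Delta N+qN=1.\label{E:LAPSE}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
Equations \eqref{E:E} express the propagation of the frame and the relations $\psi=e_0\phi$ and $k=\sigma+\frac13h\omega g$. The trace of the last relation is the cuscuton equation $\theta=W'(\chi)$.

The cuscuton enters \eqref{E:EINSTEIN} as a perfect fluid with velocity $e_0$, density $W$ and pressure $-W-\chi'/n$, where $\chi'=\dt\chi$. Hence the Gauss and Codazzi equations give the constraints in \eqref{E:DATA}. The spatial trace-free part of \eqref{E:EINSTEIN}, with $\sigma$ viewed as an endomorphism, and the wave equation read
\begin{align*}
\dt\sigma&=-n\theta\sigma+g^{-1}\big[\nabla^2n-nRic+n\,d\phi\cdot d\phi\big]^{STF},\\
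\dt\psi&=-n\theta\psi+\dv_g(n\,d\phi)-nV\lambda.
\end{align*}
Rescaling gives \eqref{E:SIGMA}--\eqref{E:CONSTRAINTS}. The motion of the frame contributes nothing to \eqref{E:SIGMA}, because $B$ commutes with $\Sigma$.

Given these equations, the remaining component of \eqref{E:EINSTEIN} is equivalent to $\mathbf{Ric}(e_0,e_0)=|\psi|^2-V-W-\frac32\chi'/n$. By the Raychaudhuri identity $\theta'=\Delta_gn-n(|k|_g^2+\mathbf{Ric}(e_0,e_0))$, this is
\[
-\Delta_gn+\omega^2qn=-\theta'+\tfrac32\chi'.
\]
If $\rho_c<\infty$, then $\theta'=\omega(1-2h^2)$ and $\chi'=\frac43\omega(1-h^2)$. In general relativity, $\theta'=-\omega$ and $\chi'$ is absent. In both cases the right-hand side equals $\omega$, which gives \eqref{E:LAPSE}.
\end{proof}

System \eqref{E:SYSTEM} makes sense for any measurable $h(\tau)$ with $|h|\le1$. By a \emph{solution} we mean one that is locally Lipschitz in $\tau$ with values in $C^\infty(M)$, with $E$ invertible and $q>0$. The maximum principle then gives
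\begin{equation}\label{E:MAXPRINCIPLE}
(\max\nolimits_Mq)^{-1}\le N\le(\min\nolimits_Mq)^{-1}.
\end{equation}

\begin{lemma}[\textbf{Derived equations}]
Let $\rr=R-|Q|^2$. Every solution satisfies
\begin{align}
\dt\Gamma_{IJK}&=-B_{IL}\Gamma_{LJK}+\nabla_JB_{IK}-\nabla_KB_{IJ},\label{E:GAMMA}\\
\dt c_{IJK}&=-B_{IL}c_{LJK}-B_{JL}c_{ILK}+B_{KL}c_{IJL}+E_JB_{IK}-E_IB_{JK},\label{E:C}\\
\dt Q_I&=-B_{IJ}Q_J+E_I(NP),\qquad\dt U=(2h+N\lambda\cdot P)U,\label{E:QU}\\
U&=\tfrac13-\tfrac12|X|^2+\tfrac12\rr,\qquad q=\tfrac32|X|^2-\tfrac12\rr=1-3U+\rr,\label{E:ALGEBRAIC}\\
(1-3U)N&=1+\Delta N-N\rr.\label{E:NALGEBRAIC}
\end{align}
\end{lemma}

\begin{proof}
Since $\dt G=2B$, the time derivative of the connection has components $\nabla_IB_{JK}+\nabla_JB_{IK}-\nabla_KB_{IJ}$. The variations of $G$, $E_J$ and $E_K$ in the definition of $\Gamma_{IJK}$ together contribute $-\nabla_IB_{JK}$. The variation of $E_I$ contributes $-B_{IL}\Gamma_{LJK}$. This proves \eqref{E:GAMMA}. Equations \eqref{E:C} and \eqref{E:QU} follow by differentiating $[E_I,E_J]=c_{IJK}E_K$ and the definitions of $Q$ and $U$. The remaining identities restate \eqref{E:CONSTRAINTS} and \eqref{E:LAPSE}.
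\end{proof}

\section{Norms and energy estimates}\label{S:ENERGY}

\begin{definition}[\textbf{Weighted norms and energies}]
Let $0\le\mu\le1$ and $w=e^{\mu\tau}$, with $\tau\ge0$ if $\mu>0$. Set $\partial_a=w^{-1}Z_a$, so that $E_I=(wE_I^a)\partial_a$. We define
\begin{gather*}
u=(wE,\Gamma,\Sigma,P,Q,U),\qquad v=(N,A),\qquad\|F\|_m^2=\sum_{|\alpha|\le m}\|\partial^\alpha F\|_{L^2}^2,\\
\En_m=1+\|u\|_m^2,\qquad\eta=w^{-1}+\|\Gamma\|_{L^\infty}+\|\partial(u,v)\|_{L^\infty}.
\end{gather*}
\end{definition}

Throughout this section we assume that, for some $D\ge1$,
\begin{equation}\label{E:D}
|(u,v)|+|\partial(u,v)|\le D.
\end{equation}
All constants in this section are independent of $h$, $\mu$ and $\tau$.

Up to terms quadratic in $\Gamma$, we have $Ric_{IJ}=E_K\Gamma_{IJK}-E_I\Gamma_{KJK}$. The evolution equations and the momentum constraint therefore take the form
\begin{equation}\label{E:HYP}
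\begin{gathered}
\dt\Sigma_{IJ}-\big[E_IA_J-NE_K\Gamma_{IJK}+NE_I\Gamma_{KJK}\big]^{STF}=F_1,\\
\dt\Gamma_{IJK}-N(E_J\Sigma_{IK}-E_K\Sigma_{IJ})=F_2,\qquad\dt P-NE_IQ_I=F_3,\\
\dt Q_I-NE_IP=F_4,\qquad\dt(wE,U)=F_5,\qquad E_I\Sigma_{IJ}=F_6.
\end{gathered}
\end{equation}
Here $F=(F_1,\dots,F_6)$ is a polynomial in $(u,v)$ whose coefficients are affine in $h$ and $\mu$. The lapse equation is
\begin{equation}\label{E:ELL}
-E_IA_I+\Gamma_{IIJ}A_J+qN=H_1,\qquad A_I-E_IN=H_2,
\end{equation}
with $H=(1,0)$. We view the left-hand sides of \eqref{E:HYP} and \eqref{E:ELL} as linear operators acting on $(u,v)$. Their coefficients $E_I$, $NE_I$, $\Gamma_{IIJ}$ and $q$ are taken from the given solution.

\begin{lemma}[\textbf{Linear estimates}]\label{L:LINEAR}
Suppose that these operators map $(\hat u,\hat v)$ to $(\hat F,\hat H)$, where $\hat\Sigma$ is symmetric and trace-free and $\hat\Gamma_{IJK}=-\hat\Gamma_{IKJ}$. Then
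\begin{equation}\label{E:LINHYP}
\tfrac{d}{d\tau}\|\hat u\|_{L^2}^2\le C(D)\,\|(\hat u,\hat v,\hat F)\|_{L^2}^2.
\end{equation}
If moreover $q\ge D^{-1}$ and $\eta$ is small in terms of $D$, then
\begin{equation}\label{E:LINELL}
\|\hat v\|_{L^2}\le C(D)\|\hat H\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Using the symmetries of $\hat\Sigma$ and $\hat\Gamma$, and then the last equation in \eqref{E:HYP}, we compute
\begin{align*}
\tfrac12\dt|\hat u|^2={}&-NE_K(\hat\Sigma_{IJ}\hat\Gamma_{IJK})+NE_I(\hat P\cdot\hat Q_I)+E_I(\hat\Sigma_{IJ}\hat A_J)+NE_I(\hat\Sigma_{IJ}\hat\Gamma_{KJK})\\
&-(\hat F_6)_J(\hat A_J+N\hat\Gamma_{KJK})+O(|\hat u||\hat F|).
\end{align*}
With respect to the fixed volume form, the divergences of $E_I$ and $NE_I$ are at most $C(D)\eta$, and $\eta\le C(D)$. Integration gives \eqref{E:LINHYP}.

Next, multiply the first equation in \eqref{E:ELL} by $\hat N$, integrate by parts, and use the second equation. This yields
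\[
\int_M\big(|\hat A|^2+q\hat N^2\big)\le C(D)\eta\|\hat v\|_{L^2}^2+\|\hat H\|_{L^2}\|\hat v\|_{L^2},
\]
and \eqref{E:LINELL} follows.
\end{proof}

\begin{proposition}[\textbf{Energy estimates with a rate independent of the order}]\label{P:ENERGY}
For every $m\ge1$,
\begin{equation}\label{E:CRUDE}
\tfrac d{d\tau}\En_m\le C(D,m)\big(\En_m+\|v\|_m^2\big).
\end{equation}
Moreover, there are $\eta_*(D,m)>0$ and $C_*(D)\ge1$, the latter \emph{independent of $m$}, such that if $q\ge D^{-1}$ and $\eta\le\eta_*$, then
\begin{equation}\label{E:SHARP}
\|v\|_m^2\le C_*\En_m,\qquad\tfrac d{d\tau}\En_m\le C_*\En_m.
\end{equation}
\end{proposition}

\begin{proof}
We use the Gagliardo--Nirenberg--Moser product inequality
\begin{equation}\label{E:MOSER}
\Big\|\prod_i\partial^{\beta_i}f_i\Big\|_{L^2}\le C\sum_i\|f_i\|_j\prod_{l\ne i}\|f_l\|_{L^\infty},\qquad j=\sum_i|\beta_i|.
\end{equation}
Its constant does not depend on $w\ge1$, as one sees by multiplying the case $w=1$ by $w^{-j}$.

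Let $1\le|\alpha|\le m$. If $\Pi$ is a polynomial, then every term of $\partial^\alpha\Pi(u,v)-\Pi'(u,v)\partial^\alpha(u,v)$ has at least two differentiated factors. We apply \eqref{E:MOSER} to the differentiated factors, with each $f_i$ a component of $\partial(u,v)$. This bounds the expression in $L^2$ by
\begin{equation}\label{E:REMAINDER}
C(D,m)\,\eta\,\|(u,v)\|_m.
\end{equation}
Now let $a$ be a component of $wE$ or $NwE$, and let $z$ be a component of $(u,v)$. The commutator $\partial^\alpha(a\partial z)-a\partial\partial^\alpha z$ consists of two kinds of terms. The first are products of a derivative of $\partial a$ and a derivative of $\partial z$, of total order $|\alpha|-1$. The second is $a[\partial^\alpha,\partial]z$, which has order at most $|\alpha|$ and carries a factor $w^{-1}$. Both are bounded by \eqref{E:REMAINDER}.

Thus, for $(\hat u,\hat v)=Z^\alpha(u,v)$, we have
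\begin{align*}
w^{-|\alpha|}\|\hat F\|_{L^2}&\le C(D)\|\partial^\alpha(u,v)\|_{L^2}+C(D,m)\eta\|(u,v)\|_m,\\
w^{-|\alpha|}\|\hat H\|_{L^2}&\le C(D)\|\partial^\alpha u\|_{L^2}+C(D,m)\eta\|(u,v)\|_m.
\end{align*}
In the second line we used that $\Gamma$ and $q$ are functions of $u$ alone. For $|\alpha|=0$, both $F$ and $H$ are bounded by $C(D)$.

Apply Lemma~\ref{L:LINEAR}, multiply by the nonincreasing weight $w^{-2|\alpha|}$, and sum over $\alpha$. From \eqref{E:LINHYP} we get
\[
\tfrac d{d\tau}\En_m\le\big(C(D)+C(D,m)\eta^2\big)\big(\En_m+\|v\|_m^2\big),
\]
which implies \eqref{E:CRUDE}. From \eqref{E:LINELL} we get
\[
\|v\|_m^2\le C(D)\En_m+C(D,m)\eta^2\big(\En_m+\|v\|_m^2\big).
\]
When $C(D,m)\eta^2\le\frac12$, these two inequalities give \eqref{E:SHARP}.
\end{proof}

\section{Local well-posedness}\label{S:LOCAL}
In this section $w=1$, and
\[
\MM:=\|u\|_{C^2}+\|E^{-1}\|_{L^\infty}+\|q^{-1}\|_{L^\infty}.
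\]
We rely on Choquet-Bruhat's theorem \cite{CB}: smooth solutions of the Einstein-scalar field constraints on $M$ have a smooth globally hyperbolic development. The switching argument below is the relaxation method of control theory, associated with Filippov and Wa\.zewski.

\begin{proposition}[\textbf{Existence, continuation and Cauchy stability}]\label{P:LOCAL}
Let $h$ be smooth, with $|h|\le1$.
\begin{enumerate}
\item Every datum posed at $\tau=a$ launches a unique smooth solution of \eqref{E:SYSTEM}. The solution extends beyond any finite time up to which $\MM$ stays bounded.
\item Suppose that the solution exists on $[a,a']$, and let $m\ge4$ and $\epsilon>0$. Then there is $\delta>0$ with the following property. If a second datum and a smooth $\tilde h$ with $|\tilde h|\le1$ satisfy $\|\tilde u(a)-u(a)\|_{H^{m+1}}+\sup_{[a,a']}|\tilde h-h|\le\delta$, then the second solution exists on $[a,a']$, and $\|(\tilde u-u,\tilde v-v)\|_{H^m}\le\epsilon$ there.
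\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{A priori bounds.} Suppose that $\MM\le D$. Then \eqref{E:LAPSE} is uniformly elliptic, with coefficients bounded in $C^1$. By \eqref{E:MAXPRINCIPLE} and Schauder estimates, $\|N\|_{C^2}\le C(D)$. Commuting with $m-1$ derivatives and using \eqref{E:MOSER} and the $H^2$ elliptic estimate, we find
\[
\|N\|_{H^{m+1}}\le C(D,m)\big(1+\|u\|_{H^m}+\|N\|_{H^m}\big).
\]
Induction on $m$ and \eqref{E:CRUDE} then give
\begin{equation}\label{E:TAME}
\|v\|_m^2\le C(D,m)\En_m,\qquad\tfrac d{d\tau}\En_m\le C(D,m)\En_m
\end{equation}
for every measurable $h$ with $|h|\le1$. So while $\MM$ stays bounded on a finite interval, $u$ and $\dt u$ are bounded in every $H^m$. The solution then converges in $C^\infty$ to a datum at the endpoint.

\textbf{Existence for $h\equiv\pm1$.} Equip the datum with the second fundamental form $\sigma+\frac13h\omega g$, and take its Einstein-scalar field development. Up to sign, the linearization of the mean curvature at the initial slice is $-\Delta_g+\omega^2q$, which is invertible. The implicit function theorem provides a smooth family of slices with mean curvature $h\omega(\tau)$. Its normal velocity is positive by the maximum principle, so the family is a foliation near the initial slice. Proposition~\ref{P:EQUATIONS} gives a local solution.

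\textbf{Existence in general.} The constraints and the lapse equation do not involve $h$. We may therefore concatenate the solutions just constructed, and solve \eqref{E:SYSTEM} for any step function $h_j$ with values $\pm1$. As long as $\MM\le\MM(a)+1$ and $\tau\le a+1$, the a priori bounds control all Sobolev norms of $u$ and $\dt u$ independently of $h_j$. In particular, $\MM$ is then Lipschitz in $\tau$, uniformly in $h_j$. Hence all these solutions exist, with uniform bounds, on a common interval $[a,a+\delta]$.

Choose step functions $h_j$ that converge to $h$ weak-$*$ in $L^\infty$. By the Arzel\`a--Ascoli theorem, a subsequence of the $(u_j,\phi_j,\omega_j)$ converges uniformly in $\tau$ with values in $C^\infty(M)$. By \eqref{E:LAPSE}, so do the $N_j$. The time-integrated evolution equations are affine in $h_j$, so they pass to the limit. The constraints and the definitions of $\Gamma$, $Q$, $U$ and $A$ do as well. Since $h$ is smooth, the equations show that the limit is smooth in $\tau$. The continuation criterion follows by restarting at the endpoint.

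\textbf{Uniqueness and stability.} Consider two solutions with $\MM\le D$, and let $(\hat u,\hat v)$ be their difference. Using the coefficients of the first solution, we have
\[
|\hat F|\le C(D)\big(|\hat u|+|\hat v|+|\tilde h-h|\big),\qquad|\hat H|\le C(D)|\hat u|.
\]
Multiply the first equation in \eqref{E:ELL} by $\hat N$ and integrate, this time against the volume form of $G$. No term containing $\eta$ appears, and we obtain $\|\hat v\|_{L^2}\le C(D)\|\hat u\|_{L^2}$. Now \eqref{E:LINHYP} and Gronwall's inequality give
\[
\|(\hat u,\hat v)\|_{L^2}\le C\big(\|\hat u(a)\|_{L^2}+\sup|\tilde h-h|\big).
\]
This proves uniqueness. For (2), take $D=1+\sup_{[a,a']}\MM$. While the second solution has $\tilde\MM\le D$, \eqref{E:TAME} bounds $(\tilde u,\tilde v)$ in $H^{m+1}$. By interpolation, $(\hat u,\hat v)$ is then small in $H^m\subset C^2$. For small $\delta$ this improves the bound on $\tilde\MM$, and (2) follows by continuity.
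\end{proof}

\section{An approximate monotonicity identity for the spatial variables}\label{S:MONO}

\begin{lemma}[\textbf{The growth rate of $S$}]\label{L:RATE}
Let $b:=2N\Sm+h(1-\frac13N)$. At each point of $M$,
\[
\dt|E|\le b|E|,\qquad\dt(|c|+|Q|)\le b\,(|c|+|Q|)+C|E|\big(|ZN|+|Z(NX)|\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the eigenvalues of $\Sigma$. The operators that multiply $E$, $Q$ and $c$ in \eqref{E:E}, \eqref{E:QU} and \eqref{E:C} are symmetric. Their eigenvalues have the form $N\xi+h(1-\frac13N)$. For $E$ and $Q$ we have $\xi=-\sigma_i$. For $c$ we have $\xi=\sigma_l-\sigma_i-\sigma_j$ with $i\ne j$, by antisymmetry. Since $\Sigma$ is trace-free, each such $\xi$ equals some $-\sigma_i$ or some $2\sigma_l$, and is at most $2\Sm$.
\end{proof}

We now define
\begin{gather*}
f(X)=\tfrac13-\tfrac12|X|^2+\tfrac13\lambda\cdot P-2\Sm,\qquad X_\infty=(0,-\tfrac13\lambda),\\
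\mathcal S=\{X\ne0:\Sm<\tfrac13\},\qquad\CC=\{f>0\}\setminus\{(0,t\lambda):t\ge0\}.
\end{gather*}
Both sets are open. On the sphere $|X|^2=\frac23$, the condition $X\in\mathcal S$ says that all $p_i>0$, and $X\in\CC$ is \eqref{E:CONDITION}. The point $X_\infty$ represents power-law inflation.

\begin{proposition}[\textbf{Approximate monotonicity}]\label{P:MONO}
If $V_0>0$, then
\begin{equation}\label{E:MONO}
\begin{split}
b-\tfrac13\dt\log U&=N\big(2\Sm-\tfrac13\lambda\cdot P\big)+\tfrac13h(1-N)\\
&=-Nf(X)+(1-h)NU+\big(\tfrac13h-\tfrac12\big)N\rr-\tfrac13h\Delta N.
\end{split}
\end{equation}
Moreover, if $X\in\CC$, then the segment from $X$ to $X_\infty$ avoids $0$, and $f>0$ on it.
\end{proposition}

\begin{proof}
The first line of \eqref{E:MONO} follows from \eqref{E:QU}. By \eqref{E:ALGEBRAIC} and \eqref{E:NALGEBRAIC},
\[
2\Sm-\tfrac13\lambda\cdot P=-f+U-\tfrac12\rr,\qquad1-N=-3NU+N\rr-\Delta N,
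\]
which gives the second line. The function $f$ is concave because $\Sm$ is convex, and $f(X_\infty)=\frac16(2-|\lambda|^2)>0$. Finally, the segment contains $0$ only if $X=(0,t\lambda)$ for some $t\ge0$.
\end{proof}

\section{Estimates uniform in the critical density}\label{S:UNIFORM}
We treat two cases together. In \textbf{Case I}, $\KK$ is a compact subset of $\mathcal S$. In \textbf{Case II}, $V_0>0$ and $\KK$ is a compact subset of $\CC$. We put $\nu:=3NU\ge0$. The symbol $\Err$ denotes any quantity whose $C^1$ norm is at most $Ce^{-\gamma\tau/2}$.

\begin{theorem}[\textbf{Uniform estimates}]\label{T:UNIFORM}
Let $\gamma>0$ be small in terms of $\KK$ and $\lambda$, let $\mu=\gamma/32$, and let $\Lambda_0\ge1$. There are $m$, $\tau_*$ and $C$, independent of $T$, with the following property. Let $h=\tanh(\tau-T)$, and suppose that at a time $\tau_0\ge\tau_*$,
\[
X\in\KK,\qquad|ZX|\le e^{\mu\tau_0/4},\qquad\|(u,v)\|_m\le e^{\Lambda_0\tau_0}.
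\]
Suppose also that the following holds at $\tau_0$.
\begin{itemize}
\item In Case I: $|S|+U\le e^{-2\gamma\tau_0}$ and $\tau_0\le T\le\infty$.
\item In Case II: $|S|\le e^{-2\gamma\tau_0}U^{1/3}$ and $|Z\log U|\le e^{\mu\tau_0/4}$. In addition, either $-\infty<T\le0$, or $\tau_0\le T<\infty$ and $U\le e^{-2\gamma\tau_0}$.
\end{itemize}
Then the solution exists on $\mathcal J=[\tau_0,(1+\frac\gamma8)T)$ in Case I, and on $\mathcal J=[\tau_0,\infty)$ in Case II. On $\mathcal J$ we have
\begin{gather}
C^{-1}\le N\le C,\qquad|X|+U\le C,\qquad S,\ A,\ Ric,\ \rr,\ \nabla\Sigma=\Err,\label{E:CONCL1}\\
N=1+\nu+\Err,\qquad\dt X=-\nu(hX-X_\infty)+\Err.\label{E:CONCL2}
\end{gather}
In Case I we also have $U,\nu=\Err$.
\end{theorem}

\begin{proof}
Implicit constants may depend on $\KK$, $\gamma$, $\Lambda_0$ and $m$, but not on $\tau_0$, $T$ or the solution. We write $o(1)$ for quantities that tend to $0$ as $\tau_0\to\infty$, with the same uniformity.

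\medskip\noindent\textbf{Step 0: Parameters and bootstrap assumptions.}
In Case I, set $\KK^*=\KK$, $\mathbf S=(S,U)$ and $\Xi=X$. In Case II, let $\KK^*$ be the union of the segments joining $\KK$ to $X_\infty$, and set $\mathbf S=S$, $\ell=\log U$ and $\Xi=(X,\ell)$.

Let $\KK_r$ be the closed $r$-neighborhood of the compact set $\KK^*$. By Proposition~\ref{P:MONO}, we can fix $r>0$ so that for all small $\gamma\le\frac1{10}$ we have, on $\KK_r$,
\[
|X|\ge r,\qquad\tfrac23-2\Sm\ge3\gamma\ \text{ (Case I)},\qquad f\ge3\gamma\ \text{ (Case II)}.
\]
Put $D=10+r^{-2}+2\max_{\KK_r}|X|^2$ and $\Lambda=\Lambda_0+C_*(D)$. Since $C_*$ does not depend on $m$, we can now choose $m\ge6$ with
\begin{equation}\label{E:M}
3(m\mu+\Lambda+1)\le4\mu(m-2).
\end{equation}
The bootstrap assumptions, on an interval $[\tau_0,\tau_1)\subset\mathcal J$, are
\begin{equation}\label{E:BOOT}
X\in\KK_r,\qquad|\mathbf S|\le e^{-\gamma\tau},\qquad|Z\Xi|\le e^{\mu\tau/2},\qquad\|(u,v)\|_m\le e^{\Lambda\tau}.
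\end{equation}
For large $\tau_*$ they hold with room to spare at $\tau_0$. We improve each of them.

\medskip\noindent\textbf{Step 1: Reduction to ordinary differential equations.}
Let $z$ be a component of $(S,X,U,N)$. Then $\|z\|_{C^{m-2}}\lesssim\|z\|_{H^m}\lesssim e^{(m\mu+\Lambda)\tau}$. We combine \eqref{E:M} with the interpolation inequality $\|z\|_{C^3}\lesssim\|z\|_{C^0}^{1-\vartheta}\|z\|_{C^{m-2}}^\vartheta$, where $\vartheta=3/(m-2)$. For $0\le a\le1$, this shows that
\begin{equation}\label{E:INTERP}
\|z\|_{C^0}\lesssim e^{-a\tau}\quad\Longrightarrow\quad\|z\|_{C^3}\lesssim e^{(4\mu-a)\tau}.
\end{equation}
Applying this to $\mathbf S$ gives $\rr=\Err$. By \eqref{E:ALGEBRAIC}, both $q$ and $1-3U$ equal $\frac32|X|^2+o(1)$. They are therefore bounded, and at least $r^2$. Hence $0\le U<\frac13$ and $|X|^2\le\frac23+o(1)$, and \eqref{E:MAXPRINCIPLE} gives $1\lesssim N\le r^{-2}$. So \eqref{E:INTERP} applies to $X$, $U$ and $N$ with $a=0$.

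Consider a product of at most four components of $(S,X,U,N)$, each differentiated at most twice by the $Z_a$, with at least one factor from $\mathbf S$. Its $C^1$ norm is $\lesssim e^{(16\mu-\gamma)\tau}=e^{-\gamma\tau/2}$. Thus the following quantities are all $\Err$:
\[
\mathbf S,\ \ A,\ \ Ric,\ \ \nabla\Sigma,\ \ \nabla^2N,\ \ NRic,\ \ NQ_I\cdot Q_J,\ \ \dv(NQ),\ \ (\Delta N-N\rr)X.
\]
In Case I, so are $\nu$ and $\nu X$. Together with \eqref{E:SIGMA}, \eqref{E:P} and \eqref{E:NALGEBRAIC}, this proves \eqref{E:CONCL1} and \eqref{E:CONCL2}.

In Case I, it follows that $N=1+\Err$ and $\dt X=\Err$. In Case II, we differentiate $(1-3U)N=1+\Err$ to get
\begin{equation}\label{E:ZN}
ZN=\frac{\nu}{1-3U}\,Z\ell+O(e^{-\gamma\tau/2}),\qquad Z\nu=ZN+O(e^{-\gamma\tau/2}).
\end{equation}

\medskip\noindent\textbf{Step 2: The high-order norm.}
By Step 1 and \eqref{E:BOOT}, we have $|\partial(X,U,N)|\lesssim e^{-\mu\tau/2}$. The quantities $wE$, $\Gamma$, $Q$, $A$ and their $\partial$-derivatives are $o(1)$. Thus \eqref{E:D} holds, $q\ge D^{-1}$, and $\eta=o(1)$. From \eqref{E:SHARP} we obtain
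\[
\|(u,v)\|_m^2\le2(1+C_*)e^{(2\Lambda_0+C_*)\tau}=o(1)\,e^{2\Lambda\tau}.
\]

\medskip\noindent\textbf{Step 3: The position of $X$.}
In Case I, integrating $\dt X=\Err$ gives $X=X(\tau_0)+o(1)$ in $C^1$. This improves the first and third assumptions in \eqref{E:BOOT}.

In Case II, we claim that at every point of $M$,
\begin{equation}\label{E:SMALLINTEGRAL}
\int_{\tau_0}^{\tau_1}(1-h)\nu\,d\tau=o(1).
\end{equation}
If $T\le0$, this follows from $1-h\le2e^{-2\tau}$. Suppose that $T\ge\tau_0$. As long as $U\le\frac1{100}$, we have $N\le1.04$ and $|\lambda||P|\le1.16$, so that $\dt\ell\le-\frac12+2(1+h)$. Since $\int_{-\infty}^T(1+h)\,d\tau=\log2$, a continuity argument gives
\[
U\le4e^{-2\gamma\tau_0}e^{-(\tau-\tau_0)/2}\qquad\text{for }\tau\le T.
\]
So the times $\tau\le T$ contribute $o(1)$ to \eqref{E:SMALLINTEGRAL}. For $\tau=T+s\ge T$ we use $\dt\ell\le C$, $U<\frac13$ and $1-h\le2e^{-2s}$. These times contribute at most a constant multiple of
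\[
\int_0^\infty e^{-2s}\min\{1,e^{Cs-2\gamma\tau_0}\}\,ds=o(1).
\]
This proves the claim.

Let $Y=X-X_\infty$ and $y=\exp(-\int_{\tau_0}^\tau\nu)\in(0,1]$. By \eqref{E:CONCL2},
\begin{equation}\label{E:Y}
\dt Y=-\nu Y+(1-h)\nu X+\Err.
\end{equation}
Hence $Y=yY(\tau_0)+o(1)$, so $X$ lies within $o(1)$ of $\KK^*$. Since $\nu y=-\dt y$, we also obtain
\begin{equation}\label{E:NUY}
\int_{\tau_0}^\tau\nu|Y|\le C+o(1)(\tau-\tau_0).
\end{equation}

\medskip\noindent\textbf{Step 4: First derivatives in Case II.}
We differentiate \eqref{E:Y} and $\dt\ell=2h+N\lambda\cdot P$ to get
\begin{align*}
\dt ZY&=-h\nu\,ZY-Z\nu\,\big(Y-(1-h)X\big)+O(e^{-\gamma\tau/2}),\\
\dt Z\ell&=N\lambda\cdot ZP+(\lambda\cdot P)\,ZN.
\end{align*}
Insert \eqref{E:ZN}, and use the one-sided bounds $-h\le1-h$ and $\lambda\cdot P\le|\lambda||Y|$. With $\beta=\nu|Y|+(1-h)\nu$, we find
\begin{align*}
\dt|ZY|&\le C_1\beta\,(|ZY|+|Z\ell|)+C_1e^{-\gamma\tau/2},\\
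\dt|Z\ell|&\le C_1|ZY|+C_1\beta|Z\ell|+C_1e^{-\gamma\tau/2}.
\end{align*}
Therefore $\zeta=|ZY|+\frac{\mu}{8C_1}|Z\ell|$ satisfies
\[
\dt\zeta\le\big(\tfrac\mu8+C\beta\big)\zeta+Ce^{-\gamma\tau/2}.
\]
By \eqref{E:SMALLINTEGRAL} and \eqref{E:NUY}, we have $C\int_{\tau_0}^\tau\beta\le C'+\frac\mu8(\tau-\tau_0)$ when $\tau_*$ is large. Gronwall's inequality gives
\[
|Z\Xi|\lesssim e^{\mu(\tau-\tau_0)/4}e^{\mu\tau_0/4}=o(1)\,e^{\mu\tau/2}.
\]

\medskip\noindent\textbf{Step 5: The spatial variables.}
Let $\Omega=(1+e^{2(\tau-T)})^2$ in Case I, and $\Omega=U^{1/3}$ in Case II. We claim that for $\tau_0\le\tau'\le\tau$,
\begin{equation}\label{E:DECAYRATE}
\int_{\tau'}^\tau(b-\dt\log\Omega)\le1-3\gamma(\tau-\tau').
\end{equation}
In Case II this follows from \eqref{E:MONO} and \eqref{E:SMALLINTEGRAL}, since $f\ge3\gamma$ and $N\ge1-Ce^{-\gamma\tau/2}$. In Case I it follows from
\[
\dt\log\Omega=2(1+h),\qquad b=2\Sm-\tfrac23+\tfrac23(1+h)+O(e^{-\gamma\tau/2}).
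\]
In Case I we also have $\dt(U/\Omega)=(N\lambda\cdot P-2)U/\Omega\le-3\gamma\,U/\Omega$.

In both cases $|\mathbf S|\le e^{-2\gamma\tau_0}\Omega$ at $\tau_0$. Lemma~\ref{L:RATE} and \eqref{E:DECAYRATE} first give $|E|\lesssim e^{-2\gamma\tau}\Omega$. Since $|ZN|+|Z(NX)|\lesssim e^{4\mu\tau}$, they then give
\[
\Omega^{-1}|\mathbf S|\lesssim e^{-2\gamma\tau}+\int_{\tau_0}^\tau e^{-3\gamma(\tau-\tau')}e^{(4\mu-2\gamma)\tau'}\,d\tau'\lesssim e^{(4\mu-2\gamma)\tau}.
\]
On $\mathcal J$ we have $\Omega\le4e^{\gamma\tau/2}$ in both cases. Hence $|\mathbf S|\lesssim e^{-11\gamma\tau/8}=o(1)\,e^{-\gamma\tau}$.

\medskip
All of \eqref{E:BOOT} is now improved. On bounded time intervals, \eqref{E:BOOT} also bounds $\MM$, because $q\ge r^2$ and $\dt E^{-1}=E^{-1}B$. By Proposition~\ref{P:LOCAL} and continuity, the solution exists and satisfies \eqref{E:BOOT} on all of $\mathcal J$. The stated conclusions were derived in Step 1.
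\end{proof}

\begin{corollary}[\textbf{Curvature, inflation and completeness}]\label{C:GEOMETRY}
In the setting of Theorem~\ref{T:UNIFORM}, the components of the curvature in the orthonormal frame $(e_0,\omega E_I)$ satisfy $|\mathbf{Riem}|\le C\varrho$ on $\mathcal J$.

In Case II, the spacetime is future causally geodesically complete, and $X\to X_\infty$ uniformly as $\tau\to\infty$. Moreover, for a constant multiple $t$ of $e^\tau$ and a continuous Riemannian metric $g_\infty$,
\begin{equation}\label{E:INFLATION}
\gf=-(1+o(1))\,dt^2+t^{4/|\lambda|^2}(g_\infty+o(1))\qquad\text{uniformly as }t\to\infty.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{E:CONCL1} and the Gauss and Codazzi equations, the curvature components with at most one index $0$ are $O(\omega^2)$. The remaining components are determined by these and by $\mathbf{Ric}$. The latter is $O(\omega^2)$ by \eqref{E:EINSTEIN}, since $|W|\le\frac13\omega^2$ and $|d\chi|=\frac43(1-h^2)\omega^2/N$.

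Now consider Case II, and allow constants to depend on the solution. The last two terms in \eqref{E:Y} are then $O(e^{-\gamma\tau/2})$. Suppose that $\int^\infty\nu\,d\tau<\infty$ at some point of $M$. At that point $U$ is integrable and has bounded derivative, so $U\to0$. Then $N\to1$ and $|X|^2\to\frac23$. This gives $\liminf\dt\log U\ge2-2/\sqrt3>0$, a contradiction.

Hence $y\downarrow0$ at every point, and the convergence is uniform by Dini's theorem. From
\[
|Y(\tau)|\le\frac{y(\tau)}{y(\tau')}|Y(\tau')|+Ce^{-\gamma\tau'/2}\qquad(\tau'\le\tau)
\]
we conclude that $Y\to0$ uniformly. Since $N=\frac23|X|^{-2}+O(e^{-\gamma\tau/2})$, it follows that $\nu\to6|\lambda|^{-2}-1>2$. Then \eqref{E:Y} gives $Y=O(e^{-\gamma\tau/2})$. In the frame $\omega E_I$ we therefore have
\[
\tfrac12\dt g=nk=N\Sigma+\tfrac13hN\,\mathrm{Id}=2|\lambda|^{-2}\,\mathrm{Id}+O(e^{-\gamma\tau/2}).
\]
Also, $e^{-\tau}n=e^{-\tau}N/\omega$ tends to a positive constant. This proves \eqref{E:INFLATION}.

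Finally, take a future inextendible causal geodesic with affine parameter $a$ and velocity $\kappa e_0+\xi$, where $\xi$ is spatial and $|\xi|_g\le\kappa$. Since $M$ is compact, $\tau\to\infty$ along it. We have $d\tau/da=\kappa/n$, and the geodesic equation gives
\[
\frac{d\log\kappa}{d\tau}=-\frac{nk(\xi,\xi)}{\kappa^2}-\frac{\xi n}{\kappa}.
\]
For large $\tau$, $k$ is positive definite, and $|dn|_g=|A|=O(e^{-\gamma\tau/2})$. So $\kappa$ is bounded above, and $\int n\kappa^{-1}\,d\tau=\infty$.
\end{proof}

\section{Stable bounce formation}\label{S:MAIN}

\begin{definition}[\textbf{Quiescent Crunch}]\label{D:CRUNCH}
A solution with $h\equiv-1$ on $[0,\infty)\times M$ \emph{ends in a quiescent Crunch} if the following hold as $\tau\to\infty$.
\begin{itemize}
\item $X$ and $N$ converge in $C^1$.
\item $\|(S,U,A)\|_{C^1}=O(e^{-a\tau})$ for some $a>0$.
\item The limit $X_-$ of $X$ has $\Sm<\frac13$ at every point.
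\end{itemize}
\end{definition}

Up to time reversal, this is the kind of singularity studied in \cite{RS2,FRS,OPR}. Self-contained examples are given in Sect.~\ref{S:EXAMPLES}. For such a solution, \eqref{E:ALGEBRAIC} and \eqref{E:MAXPRINCIPLE} show that $|X_-|^2=\frac23$ and $q,N\to1$. The Kasner exponents are the eigenvalues of $\frac13-\Sigma_-$.

We pose all data at $\tau=0$. By \eqref{E:HOMEGA}, the time $T\ge0$ of the bounce is then given by $\rho_c=\varrho(0)\cosh^2T$.

\begin{theorem}[\textbf{Stable bounce formation}]\label{T:MAIN}
Suppose that the development of a datum with $\rho_c=\infty$ ends in a quiescent Crunch with limit $X_-$. Then there are a neighborhood $\mathcal O$ of this datum, in a Sobolev topology of finite order, and constants $c,C,\rho_0>0$, such that the following holds for every datum in $\mathcal O$.
\begin{enumerate}
\item \textbf{(Singularity in general relativity)} For $\rho_c=\infty$, the solution ends in a quiescent Crunch. Timelike curves in $\{\tau\ge0\}$ have uniformly bounded length, and $\mathbf R\to-\infty$ uniformly as $\tau\to\infty$.
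\item \textbf{(Bounce)} For $\rho_0\le\rho_c<\infty$, the solution of \eqref{E:FIELD} is smooth on $[0,(1+c)T]\times M$. Its mean curvature is negative for $\tau<T$ and positive for $\tau>T$, and
\begin{equation}\label{E:CURVATURE}
|\mathbf{Riem}|\le C\varrho\le C\rho_c.
\end{equation}
\item \textbf{(Ultralocality)} Let the subscript $b$ denote values at $\tau=T$. At $\tau=T+s$ with $|s|\le cT$, we have, uniformly on $M$,
\begin{gather*}
N=1+O(\rho_c^{-c}),\qquad X=X_b+O(\rho_c^{-c}),\qquad\phi=\phi_b+sP_b+O(\rho_c^{-c}),\\
g=\big(1+O(\rho_c^{-c})\big)(\cosh s)^{2/3}g_b(e^{2s\Sigma_b}\cdot,\cdot)\quad\text{as quadratic forms}.
\end{gather*}
As $\rho_c\to\infty$, $X_b$ converges uniformly to the limit of $X$ in the Crunch of part (1).
\item \textbf{(Completeness)} Suppose in addition that $V_0>0$ and $X_-(M)\subset\CC$. Then for $\rho_0\le\rho_c<\infty$ the solution exists for all $\tau\ge0$, satisfies \eqref{E:CURVATURE} and \eqref{E:INFLATION}, and is future causally geodesically complete.
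\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Verification of the hypotheses of Theorem~\ref{T:UNIFORM}.}
We carry this out for Case I and, under the assumptions of (4), also for Case II. At the end we intersect the two neighborhoods.

Let $\KK$ be a compact neighborhood of $X_-(M)$ in $\mathcal S$ or in $\CC$, respectively. Take $\gamma$ small, with $3\gamma<a$ and, in Case II, $4\gamma\le\min_Mf(X_-)$. Set $\mu=\gamma/32$.

Along the reference solution, \eqref{E:D} and $q\ge D^{-1}$ hold with a fixed $D$, and $\eta\to0$. Let $\Lambda_0=C_*(D)$. By \eqref{E:SHARP}, for \emph{every} $m$ we have
\[
\|(u,v)\|_m=O(e^{\Lambda_0\tau/2})\qquad\text{as }\tau\to\infty.
\]
Furthermore, $ZX$ is bounded and $|S|+U=O(e^{-3\gamma\tau})$. In Case II, \eqref{E:QU} gives $|Z\log U|=O(\tau)$. The first line of \eqref{E:MONO} converges uniformly to $-f(X_-)$, so Lemma~\ref{L:RATE} gives $U^{-1/3}|S|=O(\tau e^{-3\gamma\tau})$.

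Let $m$ and $\tau_*$ be given by Theorem~\ref{T:UNIFORM}. We can fix $\tau_0\ge\tau_*$ so that the reference solution satisfies all the bounds assumed in that theorem strictly, with $X$ in the interior of $\KK$. These are open conditions on $(u,v)(\tau_0)\in H^m$. As $\rho_c\to\infty$, we have $T=\frac12\log\rho_c+O(1)$, and $h\to-1$ uniformly on $[0,\tau_0]$. By Proposition~\ref{P:LOCAL}, there are $\mathcal O$ and $\rho_0$ such that the solutions with data in $\mathcal O$ and $\rho_c\ge\rho_0$ exist on $[0,\tau_0]$ with uniform bounds, and satisfy the hypotheses at $\tau_0$.

\medskip\noindent\textbf{Proof of (1).}
Case I with $T=\infty$ shows that $\dt X$, $N-1$, $S$, $U$ and $A$ are $\Err$, and that $X$ stays in $\KK_r$. So Definition~\ref{D:CRUNCH} holds. The length of a timelike curve is at most $\int_0^\infty\max_MN\,\omega^{-1}\,d\tau<\infty$. Also, $\mathbf R=\omega^2(-|P|^2+|Q|^2+4U)$. In the limit we have $|\Sigma|^2\le6\Sm^2<\frac23$, so the limit of $P$ vanishes nowhere. Hence $\mathbf R\to-\infty$.

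\medskip\noindent\textbf{Proof of (2) and (4).}
These follow from Theorem~\ref{T:UNIFORM} and Corollary~\ref{C:GEOMETRY}. We take $c=\gamma/16$, with the $\gamma$ of Case I.

\medskip\noindent\textbf{Proof of (3).}
For $|s|\le cT$ we have $e^{-\gamma\tau/2}\le e^{-7cT}$. So $N-1$ and $X-X_b$ are $O(e^{-7cT})$. Since $e^{-2cT}$ is comparable to $\rho_c^{-c}$, the estimates for $N$, $X$ and $\phi$ follow.

Next, $B=\Sigma_b-\frac23\tanh s+O(e^{-7cT})$ and $|\Sigma_b|\le1$. The matrix
\[
\Phi(s)=(\cosh s)^{-2/3}e^{s\Sigma_b}E(T+s)E(T)^{-1}
\]
therefore satisfies $\Phi(0)=\mathrm{Id}$ and $\Phi'=O(e^{-5cT})\Phi$. It follows that $e^{-s\Sigma_b}\Phi e^{s\Sigma_b}=\mathrm{Id}+O(Te^{-3cT})$. For the $g$-orthonormal frame $\omega E$, this says
\[
(\omega E)(T+s)=\big(\mathrm{Id}+O(\rho_c^{-c})\big)(\cosh s)^{-1/3}e^{-s\Sigma_b}(\omega E)(T),
\]
which is the estimate for $g$.

Finally, fix $\tau'\ge\tau_0$. For every $T\in[\tau',\infty]$, the value of $X$ at $T$ differs from its value at $\tau'$ by at most $Ce^{-\gamma\tau'/2}$. By Proposition~\ref{P:LOCAL}, $X(\tau')$ converges as $T\to\infty$ to its value for $T=\infty$. Letting $T\to\infty$ and then $\tau'\to\infty$ proves the last assertion.
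\end{proof}

\section{Examples and completeness in both time directions}\label{S:EXAMPLES}

\begin{proposition}[\textbf{Examples on every manifold}]
On every $M$ there are data to which Theorem~\ref{T:MAIN} applies. If $V_0>0$ and $d\ge2$, they can be chosen so that part (4) applies as well.
\end{proposition}

\begin{proof}
Let $\bar g$ be any metric on $M$, let $e\in\mathbb R^d$ be a unit vector, and put $X_0=(0,\sqrt{2/3}\,e)$. Apply Case I of Theorem~\ref{T:UNIFORM} with $\Lambda_0=1$ and with $\KK$ a compact neighborhood of $X_0$ in $\mathcal S$.

Fix a large $\tau_0$, any $\omega>0$, and a constant $\phi$ for which $U\le\frac12e^{-2\gamma\tau_0}$. For large $L$, set
\[
G=L^2\bar g,\qquad\Sigma=0,\qquad P=\big(\tfrac23-2U+L^{-2}R_{\bar g}\big)^{1/2}e.
\]
The constraints hold, and the lapse equation is
\[
(-L^{-2}\Delta_{\bar g}+1-3U)N=1-L^{-2}R_{\bar g}N.
\]
On each Sobolev space defined by $\Delta_{\bar g}$, the operator on the left has an inverse of norm at most $2$. So as $L\to\infty$, we have $N\to(1-3U)^{-1}$ and $S\to0$ in $C^\infty$, while $X$ tends in $C^\infty$ to a constant near $X_0$.

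For large $L$, the hypotheses of Case I thus hold with $T=\infty$. After a translation of $\tau$, the solution ends in a quiescent Crunch. Its limit $X_-$ is as close to $X_0$ as we wish when $\tau_0$ and $L$ are large. If $d\ge2$, choose $e$ with $\lambda\cdot e>0$ and not parallel to $\lambda$. Then $X_0\in\CC$.
\end{proof}

\begin{corollary}[\textbf{A fixed open set of nonsingular spacetimes}]\label{C:TWOSIDED}
Let $M=\mathbb T^3$, $V_0>0$ and $d\ge1$. Let $X_-\in\CC$ be a constant with $|X_-|^2=\frac23$. Then there is a homogeneous datum whose development with $\rho_c=\infty$ ends in a quiescent Crunch with limit $X_-$.

Moreover, there are a neighborhood $\mathcal O$ of this datum and $C,\rho_0>0$ with the following property. Every datum in $\mathcal O$ forms a Crunch when $\rho_c=\infty$. For every $\rho_c\in[\rho_0,\infty)$, the same datum launches a solution of \eqref{E:FIELD} on $\mathbb R\times\mathbb T^3$ that satisfies \eqref{E:CURVATURE} and is both future and past causally geodesically complete.
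\end{corollary}

\begin{proof}
Let the $Z_a$ be the coordinate fields. For translation invariant solutions, $\Gamma$ and $Q$ vanish and
\[
\dt X=-\nu(hX-X_\infty),\qquad\nu=\tfrac23|X|^{-2}-1,\qquad U=\tfrac13-\tfrac12|X|^2.
\]
Choose $X(0)$ on the open segment between $-X_\infty$ and $X_-$, and choose $\phi(0)$ to produce the required value of $U$. On this segment, $\lambda\cdot P>0$ and $|X|^2<\frac23$.

For $h\equiv-1$, the point $X$ moves along the segment toward $X_-$, where $\nu$ has a simple zero. So $X\to X_-$ and $U\to0$ exponentially. Since $6\Sm<\lambda\cdot P<2$ at $X_-$, the limit of $b$ is negative, and $E\to0$ exponentially. The solution thus ends in a quiescent Crunch. Theorem~\ref{T:MAIN} gives all the assertions about the future.

For the past, reverse time. This replaces $(\tau,X,T)$ by $(-\tau,-X,-T)$, and the reference solution now has $h\equiv1$. Its $X$ moves along a segment toward $X_\infty$. On that segment $\lambda\cdot P<0$, and $\nu$ lies between two positive constants. Hence the solution is global, $X\to X_\infty$, and $U$ has a positive limit. Also $b\to1-2|\lambda|^{-2}<0$, so $E\to0$.

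Apply Case II of Theorem~\ref{T:UNIFORM} with $\Lambda_0=1$ and with $\KK$ a compact neighborhood of $X_\infty$ in $\CC$. Fix a large $\tau_0\ge\tau_*$. If a sufficiently late time $\tau'$ of the reversed reference solution is relabeled as $\tau_0$, then the bounds on $X$, $ZX$, $\|(u,v)\|_m$, $S$ and $Z\log U$ hold strictly. By Proposition~\ref{P:LOCAL}, they persist for nearby data and large $\rho_c$. After the relabeling, the bounce occurs at time $-T+\tau_0-\tau'$, which is negative for large $\rho_c$. Theorem~\ref{T:UNIFORM} and Corollary~\ref{C:GEOMETRY} now give the assertions about the past, after we shrink $\mathcal O$ and increase $\rho_0$.
\end{proof}

\end{document}
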